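\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\So}{S^\circ}
\newcommand{\Vo}{V^\circ}

\title[Triangulations and $K3$ surfaces: a topological proof]{A topological proof of Laza's theorem on triangulations of the sphere and $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R. Laza showed that the vector in an Eisenstein lattice which W. Thurston attaches to a non-negatively curved triangulation of $S^2$ can be read off from the corresponding Type III degeneration of $K3$ surfaces. We give a short proof, valid for all such triangulations at once. The lattices on the two sides are computed by matching Mayer--Vietoris sequences, and a single degree formula identifies the monodromy invariant, the polarization and the isometry of order $3$.
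\end{abstract}
\maketitle

\section*{Introduction}
Let $T$ be an oriented triangulation of $S^2$ with $t$ triangles, at most six of them at each vertex. There are two ways to attach a lattice of rank $20$ to $T$. Thurston \cite{thurston} makes the triangles equilateral and records their edge vectors. This gives a vector $u$ of square $t$ in a lattice $\Lambda$ over the Eisenstein integers, and the orbit of $u$ determines $T$. On the other hand, $T$ is the dual complex of a Type III $K3$ surface $X_0$ in minus-one-form. By Friedman--Scattone \cite{fs}, a smoothing of $X_0$ gives a lattice $M\cong E_8^{\oplus2}\oplus U^{\oplus2}$ with a monodromy invariant $\delta$ of square $t$. The anticanonical divisors of the components of $X_0$ define a second class $h\in M$.

\smallskip

The main result of Laza \cite[Thms.~6.1 and 7.1]{laza} is that $M$ has an Eisenstein structure adapted to $\delta$ and $h$, and that the resulting invariant of $T$ is Thurston's. His proof constructs an automorphism of order $3$ on a subquotient of $M$, checks case by case that it is an isometry, and extends it to $M$ in two steps. It then introduces pseudo-geodesics, lifts them to eigencycles on a sixfold cover of the sphere, and compares two sets of trigonometric intersection formulas. Several of these steps are carried out under restrictions on the degrees of the vertices, with indications for the general case.

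\smallskip

We prove both theorems by constructing an isometry
$$\Phi:M\to\Lambda\quad\text{with}\quad\Phi(\delta)=u,\qquad\Phi(h)=\sqrt{-3}\cdot u.$$
The first step is to cut the sphere along small circles around the vertices, and to cut the nearby fiber $X$ correspondingly. Away from the vertices $X$ is a torus bundle, and the minus-one condition says exactly that the homology of its fibers is Thurston's local system. At a vertex, each side contributes a definite lattice which is determined by its rank and determinant. The Mayer--Vietoris sequence then gives $\Phi$, over $\bZ$. The second step is to turn a cocycle of Thurston into a $2$-cycle on $X$, and to compute its degree over each double curve of $X_0$. The resulting formula (\ref{degree}) locates $\delta$ and $h$. It also shows that our Eisenstein structure is the one that Laza defines by rotating the edges of each triangle.

\smallskip

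The tools have precedents. Laza \cite[Rem.~7.2]{laza} suggested that a more geometric proof should exist. Engel--Friedman \cite[\S3.3]{ef}, for degenerations of anticanonical pairs, and Alexeev--Engel--Thompson \cite{aet}, for $K3$ surfaces, identify the nearby fiber with an almost toric symplectic manifold over the dual complex, and the monodromy invariant with the symplectic class. Our torus bundle is an elementary part of that picture, and our identification of $\delta$ is a topological counterpart of theirs. The $2$-cycles we use are tropical cycles in the sense of Ruddat--Siebert \cite{rs}, whose intersections were studied by Ruddat \cite{ruddat}. The description of Thurston's form as a cup product appears in Engel--Smillie \cite{es}. We do not use the theorems of these papers, nor any lemma of \cite{laza}. Apart from classical facts on lattices and standard topology, we quote only the results of \cite{thurston} and \cite{fs} that set up the two sides.

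\smallskip

Section \ref{seclat} contains the facts on lattices that we need. Sections \ref{secth} and \ref{seck3} decompose $\Lambda$ and $M$. The main theorem is stated and proved in section \ref{secmain}. In section \ref{secrot} we compare our isometry with that of \cite{laza}, and show that the choices made there do not affect the invariant.

\section{Eisenstein lattices}\label{seclat}
Root lattices are negative definite. We put $\omega=e^{2\pi i/3}$ and
$$\calE=\bZ[\omega],\qquad\zeta=1+\omega=e^{\pi i/3},\qquad\theta=\omega-\omega^2=1+2\omega.$$
We write $\det$ for the alternating unimodular form on $\calE$ with $\det(1,\omega)=1$. It is invariant under multiplication by $\zeta$.

\smallskip

An \emph{Eisenstein structure} on a lattice $N$ is an isometry $\rho$ with $\rho^2+\rho+1=0$, that is, a fixed-point-free isometry of order $3$. It forces $N$ to be even, because $x\cdot x=-2\,x\cdot\rho x$. As in \cite[\S1]{laza}, $N^\calE$ denotes $N$ with $\omega$ acting as $\rho$, and with the Hermitian form whose real part is $\frac32x\cdot y$.

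The ideal $\theta\calE$ is dual to $\calE$ for the pairing $\frac23\mathrm{Re}(ab)$. So if $N$ is unimodular, then $N^\calE$ is $\theta$ times its Hermitian dual. An indefinite Eisenstein lattice with this property is determined by its signature \cite[Lemma 2.6]{basak}. Thus all Eisenstein structures on $E_8^{\oplus2}\oplus U^{\oplus2}$ give the same Eisenstein lattice, called $E_8^\calE\oplus E_8^\calE\oplus H^\calE$ in \cite{laza} and studied by Allcock \cite{allcock}.

\smallskip

For $k=1,\dots,5$ the ring $\calE/(1-\zeta^k)$ is $0,\ \bF_3,\ \bF_4,\ \bF_3,\ 0$ respectively.

\begin{lemma}\label{local}
Let $1\le k\le5$ and $A=\calE/(1-\zeta^k)$. Let $R$ be an even negative definite lattice of rank $2k-2$, with an exact sequence
$$0\to R\to R^*\xrightarrow{\ \partial\ }A\to0.$$
Then $R$ is $0,\ A_2,\ D_4,\ E_6,\ E_8$ for $k=1,\dots,5$ respectively. If $(R',\partial')$ is another such pair, there is an isometry $g:R\to R'$ with $\partial'g=\partial$.
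\end{lemma}
\begin{proof}
A definite lattice of rank $n=2,4,6,8$, minimum $\mu$ and determinant $d$ satisfies $\mu^n/d\le\frac43,\ 4,\ \frac{64}3,\ 256$ respectively, with equality only if it is similar to $A_2,D_4,E_6,E_8$ (see \cite[Ch.~1, \S1.5]{cs}). Here $\mu\ge2$ and $d=|A|=3,4,3,1$, so equality holds and $\mu=2$. For the last claim, every automorphism of the group $R^*/R$ comes from an isometry of $R$: use $\pm1$ for $A_2$ and $E_6$, and the symmetries of the Dynkin diagram for $D_4$.
\end{proof}

\section{The lattice of Thurston}\label{secth}
Throughout, $T$ is an oriented triangulation of $S^2$ with $t$ triangles. As in \cite{thurston} and \cite{laza}, loops, multiple edges, and triangles with two sides glued together are allowed. A vertex $v$ has degree $d_v\le6$. We put $k_v=6-d_v$, so that $\sum k_v=12$.

\subsection{Cocycles}
Make each triangle a unit equilateral triangle. Let $B_v$ be a small closed disc around $v$, let $C_v$ be its boundary, and let $\So$ be the complement of the interiors of all the $B_v$. The edge vectors generate a local system $\bL$ of tangent lattices on $\So$, with fiber $\calE$ and monodromy $\zeta^{k_v}$ around $C_v$. We put
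$$A_v=\sH^1(C_v,\bL)\cong\calE/(1-\zeta^{k_v}),\qquad Z=\sH^1(\So,\partial\So;\bL).$$
The truncated edges and triangles give a relative cell structure with no $0$-cells. So an element $z\in Z$ assigns a vector $z_e\in\bL$ to each oriented edge $e$, changing sign with the orientation, in such a way that $z_1+z_2+z_3=0$ on each triangle. Here and below the sides of a triangle are oriented and numbered counterclockwise, with indices modulo $3$. The \emph{tautological cocycle} $u\in Z$ assigns to each edge its own vector. It satisfies $u_{j+1}=\omega u_j$.

The cup product followed by $\det:\bL\otimes\bL\to\bZ$ is a symmetric form on $Z$, invariant under $\omega$. Representing $z$ by a $1$-form which is constant on each triangle $\tau$ and integrating, we get
\begin{equation}\label{area}
z\cdot z=\sum_\tau\det(z_1,z_2).
\end{equation}
This is Thurston's area form, scaled so that a unit triangle has area $1$. In particular $u\cdot u=t$.

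\begin{lemma}\label{theta}
For $z\in Z$ we have $\theta u\cdot z=\sum_e\det(u_e,z_e)$, where the sum is over the unoriented edges of $T$.
\end{lemma}
\begin{proof}
In a triangle, $\theta u_1=u_2-u_3$ and $\theta u_2=u_3-u_1$. Hence
$$\det(\theta u_1,z_2)+\det(z_1,\theta u_2)=\det(u_1,z_1)+\det(u_2,z_2)+\det(u_3,z_3).$$
Sum over the triangles. The left side gives $2\,\theta u\cdot z$ by (\ref{area}), and the right side counts each edge twice.
\end{proof}

\subsection{Thurston's vector}
Choose $k_v$ points inside each $B_v$, and let $\Sigma$ be the set of these $12$ points. Extend $\bL$ to $S^2\setminus\Sigma$ with monodromy $\zeta$ around each of them. Thurston's lattice of Eisenstein cocycles is
$$\Lambda=\sH^1_c(S^2\setminus\Sigma,\bL),$$
with the form given by the cup product as above. It is free of rank $10$ over $\calE$, and has signature $(2,18)$ over $\bZ$ (\cite[Prop.~3.3 and \S7]{thurston}; see also \cite[\S2]{es}).

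Extension by zero gives a map $Z\to\Lambda$ preserving the forms. The image of $u$, again denoted by $u$, is \emph{Thurston's vector} of $T$. Indeed, Thurston treats a vertex $v$ as the limit of $k_v$ colliding cone points of curvature $\pi/3$. The limiting cocycle vanishes on the arcs that join them inside $B_v$, and on other arcs it is the displacement measured in $T$. Up to isometry, the pair $(\Lambda^\calE,u)$ depends only on $T$.

\subsection{Gluing}
The following description will apply to both of our lattices.

\begin{definition}
A \emph{filling} at $v$ is a lattice $R_v$ with a homomorphism $\partial_v:R_v^*\to A_v$, such that $R_v=0$ if $k_v=0$, and $(R_v,\partial_v)$ is as in Lemma \ref{local} with $k=k_v$ if $k_v>0$. Given a filling at each vertex, put
\begin{equation}\label{glue}
G=\Bigl\{(y,(r_v))\in\sH^1(\So,\bL)\oplus\bigoplus_vR_v^*\ :\ y|_{C_v}=\partial_vr_v\text{ for all }v\Bigr\}.
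\end{equation}
The groups $Z$ and $R_v$ map naturally to $G$. A lattice is \emph{glued from the $R_v$} if its underlying group is identified with $G$, in such a way that these maps preserve the forms and have mutually orthogonal images.
\end{definition}

\begin{lemma}\label{gluelemma}
In a glued lattice, the images of $Z$ and of the $R_v$ generate a subgroup of finite index. Any two glued lattices are related by an isometry which commutes with the maps from $Z$ and matches the fillings at each vertex.
\end{lemma}
\begin{proof}
Let $(y,(r_v))\in G$. Since $6A_v=0$ for $k_v>0$, we have $6r_v\in R_v$ and $6y|_{C_v}=0$ for every $v$. So $6y$ comes from $Z$, which proves the first claim. Given two systems of fillings, take isometries $g_v$ as in Lemma \ref{local}. Then $(y,(r_v))\mapsto(y,(g_vr_v))$ is a group isomorphism. It preserves the forms on a subgroup of finite index, hence everywhere.
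\end{proof}

\begin{proposition}\label{propth}
The lattice $\Lambda$ is glued from the $\calE$-modules $R'_v=\sH^1(B_v\setminus\Sigma,C_v;\bL)$, with their cup product forms.
\end{proposition}
\begin{proof}
Since $1-\zeta$ is a unit, $\bL$ has no cohomology on a small circle around a point of $\Sigma$. Conditions on supports near $\Sigma$ can therefore be ignored. In particular $\Lambda=\sH^1(S^2\setminus\Sigma,\bL)$.

Suppose $k_v>0$, and let $B=B_v\setminus\Sigma$. It is homotopy equivalent to a wedge of $k_v$ circles, each with monodromy $\zeta$. So $\sH_0(B,\bL)=0$ and $\sH_1(B,\bL)\cong\calE^{k_v-1}$. By duality, $R'_v\cong\sH_1(B,\bL)$, the cup product identifies $\sH^1(B,\bL)$ with $(R'_v)^*$, and $\sH^2(B,C_v;\bL)=0$. As $\sH^0(C_v,\bL)=0$, the sequence of the pair $(B,C_v)$ reads
$$0\to R'_v\to(R'_v)^*\to A_v\to0.$$
The lattice $R'_v$ is even because it has an Eisenstein structure. Being nondegenerate, it embeds in $\Lambda$ by extension by zero. There it is orthogonal to $Z$ and to the other $R'_w$, since the supports are disjoint. In particular it is orthogonal to the positive definite plane $\calE u$, so it is negative definite. Thus $R'_v$ is a filling. If $k_v=0$, then $B_v$ is an unpunctured disc and $R'_v=\sH^1(B_v,\bL)=0$.

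In both cases $\sH^0(B_v\setminus\Sigma,\bL)\to\sH^0(C_v,\bL)$ is onto. So the Mayer--Vietoris sequence for $S^2\setminus\Sigma=\So\cup\bigsqcup(B_v\setminus\Sigma)$ identifies $\Lambda$ with (\ref{glue}).
\end{proof}

\section{The lattice of a degeneration in minus-one-form}\label{seck3}
\subsection{The setting}
Let $X_0$ be a Type III $K3$ surface with dual complex $T$. As in \cite{laza}, we assume it to be smoothable. Let $V_v$ be the normalization of the component indexed by $v$, and let $D_e$ be the double curve indexed by the edge $e$. The surface $V_v$ is rational, and the double curves form on it an anticanonical cycle $D_v$ of length $d_v$. We assume that $X_0$ is in \emph{minus-one-form}: each component of $D_v$ has square $-1$, except that $D_v^2=1$ when $d_v=1$. In either case, the normalization of each component has normal bundle of degree $-1$.

Let $L\subset\bigoplus\sH^2(V_v,\bZ)$ be the group of classes $\ell$ having the same degree $\ell\cdot D_e$ on the two copies of each double curve. It is a quotient of $\sH^2(X_0,\bZ)$. Let $\overline L$ be $L$ modulo the radical of its intersection form. The polarization $h=\sum D_v\in\overline L$ has degree $1$ on every double curve, and $P$ denotes its orthogonal complement in $\overline L$. Let $R_v\subset\sH^2(V_v,\bZ)$ be the orthogonal complement of the components of $D_v$. It maps to $P$.

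\smallskip

Fix a smoothing of $X_0$, given locally by $s=x_1\cdots x_m$ with $m\le3$. We use the standard model $X$ of the nearby fiber \cite{acampo,clemens}, obtained from the real oriented blow-up along the branches of $X_0$. Locally,
$$X=\{(x,\varphi_1,\dots,\varphi_m)\in X_0\times(S^1)^m\ :\ x_i=|x_i|\varphi_i,\ \ \varphi_1\cdots\varphi_m=1\}.$$
The space $X$ is homeomorphic to a smooth fiber, and the projection $c:X\to X_0$ induces the specialization map on cohomology. Over the triple point indexed by a triangle $\tau$ lies a $2$-torus $F_\tau$. Let $\gamma\in\sH^2(X,\bZ)$ be the class of such a torus.

\begin{theorem}[{Friedman--Scattone \cite[\S1, (4.13), Prop.~7.1]{fs}; see also \cite[\S3]{ae}}]\label{thmfs}
The class $\gamma$ is primitive and isotropic, and generates the term $W_0$ of the monodromy weight filtration. Thus $M:=W_2/W_0=\gamma^\perp/\bZ\gamma$ is isometric to $E_8^{\oplus2}\oplus U^{\oplus2}$. The map $c^*$ induces an isometry of $\overline L$ onto the orthogonal complement of a vector $\delta\in M$ with $\delta^2=t$.
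\end{theorem}

This defines the embeddings $P\subset\overline L\subset M$ of \cite{laza}. It determines $\delta$ up to a sign, which we fix after Lemma \ref{cycles}.

\subsection{The torus bundle}
Let $\Vo_v$ be the complement in $V_v$ of an open regular neighborhood of $D_v$, and identify it with its preimage in $X$. Let $Y$ be the closure in $X$ of the complement of all the $\Vo_v$.

\begin{lemma}\label{bundle}
There is a torus bundle $f:Y\to\So$ with $\partial\Vo_v=f^{-1}(C_v)$, whose fiber over the center of $\tau$ is $F_\tau$. The first homology groups of its fibers form the local system $\bL$.
\end{lemma}
\begin{proof}
The part of $X$ over $D_e$ is a circle bundle over an annulus, namely over the real oriented blow-up of $\bP^1$ at the two triple points. So it is the product of a torus and an interval, and its ends are the tori of the two triangles adjacent to $e$. Together these pieces form a torus bundle $Y_0$ over the dual graph of $T$. The boundary of the real oriented blow-up of $V_v$ along $D_v$ is the pullback of $Y_0$ to the closed path around $v$ in this graph. Now $Y$ is obtained by attaching collars of these boundaries to $Y_0$, and $\So$ is obtained by attaching collars of the $C_v$ to the graph. This gives $f$.

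The three branches at a triple point correspond to the corners $p_1,p_2,p_3$ of $\tau$. The winding numbers of the $\varphi_i$ identify $\sH_1(F_\tau,\bZ)$ with the group of $a\in\bZ^3$ such that $\sum a_i=0$. The map $a\mapsto\sum a_ip_i$ identifies this group with the fiber of $\bL$. For example, the meridian of the curve $x_2=0$ in the branch $x_1=0$ is $(-1,1,0)$, which is the vector of the edge from $p_1$ to $p_2$.

It remains to compare transport across an edge $e$. Let $e',e,e''$ be consecutive edges leaving a vertex $v$. Since the normal bundle of $D_e$ in $V_v$ has degree $-1$, it has charts $(x,y)$ and $(1/x,xy)$ at the two triple points, where $x$ is a coordinate on $D_e$. In the first chart, the meridians of $D_{e'}$, $D_e$, $D_{e''}$ have winding numbers $(1,0)$, $(0,1)$, $(-1,1)$. So the first and third add up to the second. This is also the relation $u_{e'}+u_{e''}=u_e$ between the edge vectors of two adjacent equilateral triangles. Hence the two transports agree.
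\end{proof}

Poincar\'e duality on the fibers gives $R^1f_*\bZ\cong\bL$, with $\det$ as the cup product. A subscript $0$ on $\sH^2$ will denote the integral classes that vanish on a fiber $F$ of $f$. The Leray spectral sequences of $Y$, $\partial\Vo_v$ and $(Y,\partial Y)$ have only two columns, which are adjacent. They give identifications, compatible with restriction,
\begin{equation}\label{leray}
\sH^2(Y)_0=\sH^1(\So,\bL),\qquad\sH^2(\partial\Vo_v)_0=A_v,\qquad\sH^2(Y,\partial Y)/\bZ\gamma=Z.
\end{equation}
The last of these, followed by extension by zero, is a homomorphism $Z\to M$. We write it $z\mapsto[z]$.

\begin{lemma}\label{cycles}
For a suitable choice of the sign of the isomorphism $R^1f_*\bZ\cong\bL$,
\begin{equation}\label{degree}
\ell\cdot[z]=\sum_e(\ell\cdot D_e)\det(u_e,z_e)\qquad\text{for all }\ell\in L,\ z\in Z.
\end{equation}
Moreover $[u]=\pm\delta$, and $[z]\cdot[z']=z\cdot z'$ for all $z,z'\in Z$.
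\end{lemma}
\begin{proof}
Let $e^*$ be the dual edge, crossing $e$ from left to right. Over $e^*$ take the cylinder $e^*\times z_e$, where $z_e$ is viewed as a $1$-cycle on the fiber. Since $z_1+z_2+z_3=0$, the three ends in $F_\tau$ bound a $2$-chain in $F_\tau$. The cylinders and these chains make up a $2$-cycle $\sigma_z$ in $Y_0$. For $a\in\bL$, it meets the relative cycle $e\times a$ with intersection number $\det(z_e,a)$, up to a universal sign. So, with the right choice of sign in (\ref{leray}), $\sigma_z$ is Poincar\'e dual to $[z]$.

The map $c$ contracts each $F_\tau$ and sends $e^*\times z_e$ to $D_e$. To find the degree, let $\tau$ be the triangle on the left of $e$, with $e$ running from $p_1$ to $p_2$. Then $x_3$ is a coordinate on $D_e$, and $|x_3|$ increases along $e^*$. Its winding number on $a\in\sH_1(F_\tau,\bZ)$ is $a_3=\det(u_e,a)$. Hence $c_*\sigma_z=\sum_e\det(u_e,z_e)D_e$, which is (\ref{degree}).

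By the multiplicativity of the Leray spectral sequence, $[z]\cdot[z']=\varepsilon\,z\cdot z'$ for a fixed sign $\varepsilon$. By (\ref{degree}), $[u]$ is orthogonal to $\overline L$, so it is a rational multiple of $\delta$. As $[u]^2=\varepsilon t$ and $\delta^2=t$, we get $\varepsilon=1$ and $[u]=\pm\delta$.
\end{proof}

From now on we choose the sign of $\delta$ so that $\delta=[u]$. Thus $\delta$ is represented by the vanishing circles of the double curves, swept along the dual graph, and its sign is determined by the orientation of $T$.

\subsection{The components}
The next lemma is the standard topology of anticanonical pairs (compare \cite[\S1.1]{ef}), specialized to our case.

\begin{lemma}\label{component}
If $k_v=0$, then $R_v=0$ and the inclusion $F\subset\Vo_v$ is a homotopy equivalence. If $k_v>0$, then $\sH^2(\Vo_v)_0=R_v^*$, and restriction to $\partial\Vo_v$ makes $R_v$ a filling at $v$.
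\end{lemma}
\begin{proof}
We omit the index $v$. Since $D$ has degree $1$ on each of its components, $K_V^2=D^2=d$, and $\sH^2(V)$ has rank $10-d$. If $d=6$, contracting three alternate components of $D$ gives $\bP^2$ with a triangle of lines. So $(V,D)$ is toric and $V\setminus D=(\bC^*)^2$, which gives the first claim.

Let $d\le5$. The Gram determinant of the components $D_j$ of $D$ has absolute value $1,3,4,3,1$ for $d=1,\dots,5$. They are therefore independent, and $R$ has rank $10-2d=2k-2$. As $R$ is orthogonal to $K_V$ and $K_V^2>0$, it is even and negative definite. The span of the $D_j$ is primitive. For $d\ne3$ this holds because the determinant is squarefree. For $d=3$, the nonzero classes of its discriminant group are represented by the vectors $x=\frac12(D_i+D_j)$ with $i\neq j$. These have $x^2=0$ and $x\cdot K_V=-1$, so by adjunction they are not integral.

By duality $\sH_i(V,\Vo)=\sH^{4-i}(D)$, so the sequence of the pair $(V,\Vo)$ is
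$$0\to\sH^1(D)\to\sH_2(\Vo)\to\sH_2(V)\to\bZ^d\to\sH_1(\Vo)\to0.$$
The map to $\bZ^d$ is intersection with the $D_j$. It has kernel $R$, and it is onto because the $D_j$ are a basis of a primitive sublattice of a unimodular lattice. The generator of $\sH^1(D)=\bZ$ is dual to the cone $|x|=|y|$ at a node $xy=0$ of $D$, so it maps to the torus $F$. Hence $\sH_1(\Vo)=0$ and $\sH_2(\Vo)/\bZ F=R$. It follows that $\sH^2(\Vo)_0=R^*$. Finally, the sequence of the pair $(\Vo,\partial\Vo)$ is, by duality,
$$\sH_2(\Vo)\to\sH^2(\Vo)\to\sH^2(\partial\Vo)\to\sH_1(\Vo)=0,$$
where the first map is the intersection form. On the classes vanishing on $F$ this gives $0\to R\to R^*\to A\to0$, by (\ref{leray}).
\end{proof}

\begin{proposition}\label{propk3}
The lattice $M$ is glued from the $R_v$. The map from $Z$ is $z\mapsto[z]$, and the map from $R_v$ is the inclusion $R_v\subset\overline L\subset M$.
\end{proposition}
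\begin{proof}
The Mayer--Vietoris sequence for $X=Y\cup\bigsqcup\Vo_v$ contains
$$\bigoplus\sH^1(\partial\Vo_v)\to\sH^2(X)\to\sH^2(Y)\oplus\bigoplus\sH^2(\Vo_v)\to\bigoplus\sH^2(\partial\Vo_v).$$
The group $\sH^1(\partial\Vo_v)$ is an extension of $\sH^0(C_v,\bL)$ by $\sH^1(C_v,\bZ)$. The generator of $\sH^1(C_v,\bZ)$ is dual to $F$ in $\partial\Vo_v$, so it maps to $\pm\gamma$. If $k_v>0$, then $\sH^0(C_v,\bL)=0$. If $k_v=0$, then $\sH^1(\Vo_v)$ surjects onto $\sH^0(C_v,\bL)=\sH^1(F)$ by Lemma \ref{component}, and classes from $\sH^1(\Vo_v)$ map to zero in $\sH^2(X)$. So the image of the first map is $\bZ\gamma$. Restricting to the classes that vanish on $F$, and using (\ref{leray}) and Lemma \ref{component}, we find that $\gamma^\perp/\bZ\gamma$ is the group (\ref{glue}).

The maps from $Z$ and $R_v$ are extension by zero from the interiors of $Y$ and $\Vo_v$. So their images are mutually orthogonal, and they preserve the forms (for $Z$, by Lemma \ref{cycles}). Extension by zero from $\Vo_v$ to $X$ factors through $c^*$, so it gives the stated inclusion of $R_v$.
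\end{proof}

\section{The Eisenstein structure and the equality of the two invariants}\label{secmain}
Let $\Gamma\subset O(M)$ be the subgroup of index $2$ that preserves the components of the associated type IV domain, and let $\Gamma^\calE$ be the isometry group of $M^\calE$. Parts (i)--(iii) below are \cite[Thm.~6.1]{laza}, and part (iv) is \cite[Thm.~7.1]{laza}.

\begin{theorem}\label{main}
Let $X_0$ be a Type III $K3$ surface in minus-one-form, with oriented dual complex $T$. There is an isometry $\Phi:M\to\Lambda$ with $\Phi(\delta)=u$ and $\Phi(h)=\theta u$, such that $\rho=\Phi^{-1}\omega\Phi$ has the following properties.
\begin{itemize}
\item[(i)] It is a fixed-point-free element of order $3$ of $\Gamma$, and it preserves $P$ and each $R_v$.
\item[(ii)] The vectors $\delta_1=\delta$ and $\delta_2=\rho\delta$ are a basis of a $\rho$-invariant sublattice $\Delta\cong A_2(-\frac t2)$ of $P^\perp_M$, and $h=\delta_1+2\delta_2$.
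\item[(iii)] The generator $\delta^\calE=\delta$ of $\Delta^\calE\subset M^\calE$ determines $h$, $\overline L$ and $P$. Its orbit under $\Gamma^\calE$ depends only on $T$.
\item[(iv)] The map $\Phi$ is an isometry of Eisenstein lattices $M^\calE\to\Lambda^\calE$ which takes $\delta^\calE$ to Thurston's vector of $T$.
\end{itemize}
\end{theorem}
\begin{proof}
By Propositions \ref{propth} and \ref{propk3} and Lemma \ref{gluelemma}, there is an isometry $\Phi:M\to\Lambda$ that sends $R_v$ to $R'_v$, and $[z]$ to the image of $z$. In particular $\Phi(\delta)=u$. Since $h$ has degree $1$ on every double curve, (\ref{degree}) and Lemma \ref{theta} give
$$h\cdot[z]=\sum_e\det(u_e,z_e)=[\theta u]\cdot[z]\qquad\text{for all }z\in Z.$$
Both $h$ and $[\theta u]$ are orthogonal to all the $R_v$. By Lemma \ref{gluelemma}, $h-[\theta u]$ is orthogonal to a subgroup of finite index in $M$, so it is zero. Thus $\Phi(h)=\theta u$.

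Clearly $\rho^2+\rho+1=0$, and $\rho$ preserves each $R_v$. It lies in $\Gamma$ because it has odd order. From $\theta=1+2\omega$ we get $h=\delta+2\rho\delta$. We have $\delta^2=(\rho\delta)^2=t$ and $\delta\cdot\rho\delta=-t/2$, so $\Delta\cong A_2(-\frac t2)$. Further, $\overline L=\delta^\perp$ and $P=\{\delta,h\}^\perp=\Delta^\perp$. This proves (i), (ii) and the first half of (iii). Part (iv) holds by the definition of $\rho$. It implies the second half of (iii), since $(\Lambda^\calE,u)$ depends only on $T$.
\end{proof}

By section \ref{seclat}, the theorem also recovers the isometry $\Lambda^\calE\cong E_8^\calE\oplus E_8^\calE\oplus H^\calE$.

\section{Comparison with the rotation around a triple point}\label{secrot}
We obtained $\rho$ by transport from $\Lambda$. It remains to see that it agrees with the Eisenstein structure which \cite[\S6]{laza} builds from $X_0$, so that Theorem \ref{main}(iv) concerns the same invariant. Put $R=\bigoplus R_v$. That structure is assembled from Eisenstein structures on $\Delta$, on each $R_v$, and on $P/R$. The last is given by the following rule.

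Lift $\ell\in P$ to $L$ and let $n_e=\ell\cdot D_e$. Then $\sum n_e=\frac12h\cdot\ell=0$. The differences of two sides of a triangle generate all combinations of edges with coefficient sum zero. So we can put integer weights $a_1,a_2,a_3$ with sum zero on the sides of each triangle, in such a way that $n_e$ is the sum of the two weights along $e$. In every triangle move the weight $a_j$ to the side $j-1$, and let $n'_e$ be the new sums. The rule sends $\ell$ to the class with degrees $n'_e$. By Lemma \ref{gluelemma}, a class is determined modulo $R\otimes\bQ$ by its products with the $[z]$. In view of (\ref{degree}), an isometry $\rho'$ that follows the rule satisfies, and is determined on $(P/R)\otimes\bQ$ by,
\begin{equation}\label{rule}
\rho'\ell\cdot[z]=\sum_en'_e\det(u_e,z_e)\qquad\text{for all }\ell\in P,\ z\in Z.
\end{equation}

\begin{proposition}\label{unique}
The isometry $\rho$ satisfies (\ref{rule}). Conversely, let $\rho'$ be an Eisenstein structure on $M$ which satisfies (\ref{rule}), preserves each $R_v$, and sends $\delta$ to $\frac12(h-\delta)$. Then $\rho'=g\rho g^{-1}$ for an isometry $g$ of $M$ fixing $\delta$ and $h$. In particular, Theorem \ref{main} holds for every such $\rho'$.
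\end{proposition}
\begin{proof}
In a triangle, write $z_j=w_ju_j$ with $w_j\in\calE$. The cocycle condition is $w_1+\omega w_2+\omega^2w_3=0$, so $w_j=\alpha+\beta\omega^j$ for some $\alpha,\beta\in\bC$. As $\sum a_j=0$, it follows that $\sum a_j\omega^{-1}w_j=\sum a_jw_{j-1}$. By (\ref{degree}),
$$\rho\ell\cdot[z]=\ell\cdot[\omega^{-1}z]=\sum_{\tau,j}a_j\det(1,\omega^{-1}w_j)=\sum_{\tau,j}a_j\det(1,w_{j-1}),$$
which is the right side of (\ref{rule}).

Now let $\rho'$ be as stated. It agrees with $\rho$ on $\Delta$, and by (\ref{rule}) also on $P\cap R^\perp$. So $\rho'=\rho$ on $R^\perp$.

We claim that $\rho'$ and $\rho$ agree on $R_v^*/R_v=A_v$ whenever $k_v>0$. There are at least three vertices of degree less than $6$; let $w,w'$ be two of them other than $v$. Any $r\in R_v^*$ is the component at $v$ of an element $m$ of (\ref{glue}) whose components vanish at all vertices except $v$ and $w$. Indeed, take $y$ dual to an arc from $C_v$ to $C_w$ with a suitable coefficient in $\bL$. In the same way, extend $r'\in R_v^*$ to $m'$ using $w'$. Then $(\rho'-\rho)r\cdot r'=(\rho'-\rho)m\cdot m'$ is an integer. Hence $(\rho'-\rho)r\in R_v$, as claimed. So both isometries act on $A_v$ by $\omega$.

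For each of $A_2,D_4,E_6,E_8$, the Eisenstein structures form a single conjugacy class in the isometry group (see the tables for the Weyl groups of $G_2,F_4,E_6,E_8$ in \cite{carter}). Choose $g_v\in O(R_v)$ with $g_v\rho g_v^{-1}=\rho'$ on $R_v$. By the claim, $g_v$ is $\calE$-linear on $A_v$, which is $0$, $\bF_3$ or $\bF_4$. So it acts there as some $\pm\omega^i$. After replacing $g_v$ by $\pm g_v\rho^{-i}$, it acts trivially on $A_v$. Then $g(y,(r_v))=(y,(g_vr_v))$ is an isometry of $M$ which is the identity on $R^\perp$, and it conjugates $\rho$ to $\rho'$.
\end{proof}

\begin{remark}
The sense of the rotation and the sign of $\delta$ are conventions tied to the orientation of $T$. Reversing the orientation replaces $(\rho,\delta)$ by $(\rho^{-1},-\delta)$, and gives Thurston's vector of the mirror image of $T$.
\end{remark}

\end{document}
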